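\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak a}\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}\newcommand{\fl}{\mathfrak l}\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
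\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\tr}{tr}

\title{On the structure of Casselman--Jacquet modules\\ of induced representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Casselman--Jacquet module of a principal series has a Bruhat filtration by twisted Verma modules. We determine how this filtration splits, for every symmetric pair and every parameter $\sigma$. The module is a direct sum of pieces indexed by the cosets of an explicit reflection subgroup $W_\sigma$ of the little Weyl group. On each piece, the nilpotent part of the action of the split torus generates the coinvariant algebra of $W_\sigma$. The pieces are indecomposable when the infinitesimal character is regular. We also prove a functorial form of the filtration for an arbitrary pair of parabolic subgroups, which contains a conjecture of Yom Din.
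\end{abstract}

\section{Introduction}

We study the module obtained by applying the Casselman--Jacquet functor to an induced representation. In this introduction $G$ is a real reductive group, $MAN$ is a minimal parabolic subgroup, $\Sigma$ is the system of indivisible restricted roots, and $W$ is its Weyl group. The algebraic setting of the paper is fixed in section~\ref{sec:setting}.

\subsection{The $p$-adic case}

The geometric lemma of Bernstein and Zelevinsky \cite{BZ} filters the composite of a parabolic induction and a Jacquet functor. Its subquotients are indexed by double cosets, and each is a Jacquet functor followed by an induction. For real groups one asks what replaces this statement, and how the subquotients are glued together.

\subsection{The Bruhat filtration}

Let $\cC$ be the Casselman--Jacquet functor and $I(\sigma)$ a normalized principal series. Casselman observed that $\cC(I(\sigma))$ consists of distributions, and so is filtered by support on Bruhat cells; see \cite{CHM}. Abe \cite{A2} identified the subquotients with twisted generalized Verma modules $V_w(\sigma)$, $w\in W$, and allowed the inducing parabolic subgroup to be arbitrary. For split groups, Yom Din \cite[Theorem 8.3.1, Corollary 8.3.3]{YD} obtained the filtration algebraically and conjectured a functorial version of it. The functor $\cC$ was studied further in \cite{CGY}. Recently Xiao and Yu \cite{XY} treated principal series together with the Jacquet functor of an arbitrary parabolic subgroup, and Xiao \cite{X} studied the underlying extension problem for distributions in bundles with Casselman--Wallach fibres.

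Much less is known about the extensions between the subquotients. Collingwood \cite{Co} computed Jacquet modules in real rank one. For principal series generated by the trivial $K$-type, Abe \cite{A1} gave a sufficient condition for splitting.

\subsection{The main result -- how the filtration splits}

Write $\sigma=\delta\otimes\lambda$, with $\delta$ an irreducible representation of $M$ and $\lambda\in\fa^*$. Put $m_\alpha=\alpha^\vee(-1)\in M$ and
\begin{equation}\label{eq:good}
\Sigma_\sigma=\{\alpha\in\Sigma \mid \lambda(\alpha^\vee)\in\ZZ \text{ and } \delta(m_\alpha)=(-1)^{\lambda(\alpha^\vee)}\}.
\end{equation}
This is a root system. Let $W_\sigma$ be its Weyl group. Let $C_\sigma$ be the \emph{coinvariant algebra}, the quotient of $\Sym\fa$ by the ideal generated by the $W_\sigma$-invariants of positive degree.

\begin{theorem*}[Theorem \ref{thm:main}]
There is a canonical decomposition
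\[
\cC(I(\sigma))=\bigoplus_{c\in W/W_\sigma}\cN_c ,
\]
in which $\cN_c$ is filtered by the $V_w(\sigma)$ with $w\in c$. The nilpotent parts of the operators from $\fa$ generate a copy of $C_\sigma$ in $\End(\cN_c)$. If the infinitesimal character is regular, each $\cN_c$ is indecomposable. If $\dim\delta=1$ and $\sigma$ is antidominant, each $\cN_c$ has a unique simple quotient and $\End(\cN_c)=C_\sigma$.
\end{theorem*}

\begin{corollary*}[Corollary \ref{cor:split}]
The Bruhat filtration splits if and only if $\Sigma_\sigma=\emptyset$. The largest Jordan block of a generic element of $\fa$ on $\cC(I(\sigma))$ has size exactly $|\Sigma_\sigma^+|+1$.
\end{corollary*}

For the $D$-module in the main theorem of \cite{YD}, this gives the indecomposable summands and their endomorphism algebras for every twist (corollary~\ref{cor:geom}). For modules, indecomposability can fail if no hypothesis is made on $\sigma$ (remark~\ref{rem:sharp}).

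The method of deforming $\lambda$ and localizing in codimension one is borrowed from the work of Soergel \cite{So} and Fiebig \cite{F} on category $\cO$. The formula $\End(\cN_c)=C_\sigma$ is an analogue of Soergel's endomorphism theorem.

\subsection{Arbitrary parabolic subgroups}

To deform $\lambda$ we need the filtration to be functorial. We prove this for all pairs of parabolic subgroups.

\begin{theorem*}[Theorem \ref{thm:geomlem}]
For standard parabolic subgroups $P$ and $Q$, the functor $\cC_Q\circ I_P$ has a canonical filtration indexed by $W_Q\backslash W/W_P$. Each subquotient is isomorphic, as a functor, to a Casselman--Jacquet functor of the Levi subgroup of $P$ followed by a twisted Verma functor. This holds over every algebraically closed field of characteristic $0$.
\end{theorem*}

The split minimal case is \cite[Conjecture 9.3.2]{YD}. The local analysis in our proof follows \cite{CHM,A2}. The step which extends distributions from a cell overlaps with \cite{A2,XY,X}, and we claim no priority for it. We prove it by a semicontinuity argument in the spirit of Bernstein's continuation principle.

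\section{Setting and notations}\label{sec:setting}

\subsection{Setting}

Let $k$ be an algebraically closed field of characteristic $0$. Let $G$ be a connected reductive group over $k$, $\theta$ an involution of $G$, and $K$ an open subgroup of $G^\theta$. No splitness is assumed. Gothic letters denote Lie algebras.

A parabolic subgroup $P$ is \emph{$\theta$-split} if $\theta(P)$ is opposite to it. We then write $L_P=P\cap\theta(P)$, $U_P$ for the unipotent radical, $\bar U_P=\theta(U_P)$, $K_P=K\cap P$ and $H_P=K_PU_P$. Half the trace of $\fp$ on $\fu_P$ is denoted by $\rho_P$. The variety $K/K_P$ is affine and open in $G/P$.

Fix a maximal $\theta$-split torus $A$ and a minimal $\theta$-split parabolic subgroup $P_0=LN$. Here $L=Z_G(A)=MA$ and $M=K\cap L$. All parabolic subgroups below are $\theta$-split and contain $L$. Put $\rho=\rho_{P_0}$ and $W=N_K(A)/M$, and let $W_P\subset W$ be the corresponding group for $L_P$. We fix representatives $\dot w$ and write ${}^w(\cdot)$ for conjugation by them. The indivisible roots of $A$ form a root system $\Sigma$, with positive part $\Sigma^+$ given by $N$. The element $m_\alpha=\alpha^\vee(-1)$ lies in $A\cap M$, so it acts by a sign on any irreducible $M$-module.

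\subsection{Modules and functors}

As in \cite{YD}, $\cM(\fg,H)$ is the category of Harish-Chandra $(\fg,H)$-modules. Normalized induction is denoted by $I_P:\cM(\fl_P,K_P)\to\cM(\fg,K)$. The module $I_P(\sigma)$ consists of regular sections over $K/K_P$, and its contragredient is $I_P(\sigma)^\vee=I_P(\sigma^\vee)$.

A vector is \emph{$H_Q$-finite} if it is $K_Q$-finite and killed by a power of $\fu_Q$. The \emph{Casselman--Jacquet functor} is
\[
\cC_Q(V)=\{H_Q\text{-finite vectors in }(V^\vee)^*\},\qquad V\in\cM(\fg,K).
\]
For $Q=P_0$ this is the functor of \cite{YD} without its one-dimensional normalizing factor. We use the following standard facts \cite[\S2]{HS}, \cite[\S2.1]{YD2}. Each $V/\fu_Q^jV$ is a Harish-Chandra $(\fl_Q,K_Q)$-module. The functor $\cC_Q$ is exact, commutes with tensoring by finite-dimensional $G$-modules, and takes values in modules of finite length in $\cM(\fg,H_Q)$.

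Let $z\in\fa$ be the differential of a cocharacter defining $Q$. It centralizes $\fl_Q$ and has positive integer eigenvalues on $\fu_Q$. For a $K_Q$-type $\gamma$ and a scalar $b$, we write $X[\gamma,b]$ for the $\gamma$-isotypic part of the generalized $b$-eigenspace of $z$ in $X$. For $X=\cC_Q(V)$ these spaces are finite-dimensional and span $X$, and the eigenvalues lie in finitely many sets $b-\ZZ_{\ge0}$.

\subsection{Real forms}

All proofs are first given for $k=\CC$. The general case is deduced in appendix~\ref{app:field}.

Choose a real reductive group $G_\RR\subset G$ with Cartan involution $\theta$, whose maximal compact subgroup $K_\RR$ has complexification $K$, and for which $A$ is real and split. We take $\dot w\in K_\RR$, and a subscript $\RR$ denotes intersection with $G_\RR$. By the Casselman--Wallach theorem \cite{Ca}, \cite[Chapter 11]{W}, a Harish-Chandra module $V$ has a unique smooth Fr\'echet globalization $V^\infty$ of moderate growth, and it is functorial in $V$. The next lemma is known; see \cite{CWYZ} for a stronger statement.

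\begin{lemma}\label{lem:auto}
Every $H_Q$-finite $\phi\in V^*$ extends continuously to $V^\infty$.
\end{lemma}

\begin{proof}
Suppose first that $\fu_Q\phi=0$. Frobenius reciprocity maps $V$ to a module induced from a twist of $V/\fu_QV$. This map extends to the globalizations. Evaluation at $1$, followed by $\phi$, is the required extension.

In general, $\phi$ spans a finite-dimensional $H_Q$-module $D$. As $G/U_Q$ is quasi-affine, there is a $U_Q$-embedding of $D^*$ in a finite-dimensional $G$-module $F$. The map $V\to D^*\to F$ is a $\fu_Q$-invariant functional on $V\otimes F^*$. It lies in $D\otimes F$, so it is $K_Q$-finite, hence continuous by the first case. Its contraction with a suitable vector of $F^*$ is $\phi$.
\end{proof}

\section{Summary}

The argument has four steps.
\begin{enumerate}[(1)]
\item Twisted Verma functors are defined by averaging. They describe the $H_Q$-finite distributions along one orbit (section~\ref{sec:verma}).
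\item This bounds $\cC_Q I_P(\sigma)$ from above. Convergent integrals attain the bound for a generic large twist of $\sigma$, and semicontinuity gives equality for $\sigma$ (section~\ref{sec:geomlem}).
\item A formal deformation of $\cC(I(\sigma))$ splits over the fraction field, with projectors $e_w$. Sums of the $e_w$ over cosets of $W_\sigma$ have no poles. The pole of a suitable single $e_w$ is computed from an intertwining operator (section~\ref{sec:deform}).
\item The pole shows that the socle of $C_\sigma$ acts non-trivially on $\cN_c$. Factoring the socle into opposite Schubert classes gives indecomposability (section~\ref{sec:main}).
\end{enumerate}

\section{Twisted Verma functors}\label{sec:verma}

In this section $P$ and $Q$ are in arbitrary relative position, and we study the orbit of the base point of $G/P$.

\subsection{Definition}

Put $H=H_Q$, $H'=H\cap P$, $K'=K_P\cap K_Q$ and $U''=U_Q\cap\bar U_P$. Then $H'=K'(U_Q\cap P)$, and $H/H'\cong K_Q\times^{K'}U''$ is affine. The group $Q'=Q\cap L_P$ is a $\theta$-split parabolic subgroup of $L_P$, and $H'$ maps onto $H_{Q'}$. Since $\fh+\fp=\fq+\fp$, the normal space to the orbit is
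\[
\fv=\fg/(\fh+\fp)\cong\bar\fu_Q\cap\bar\fu_P .
\]
For an algebraic $H'$-module $X$, let $\Fun_{H'}(H,X)$ be the space of regular maps $F:H\to X$ with $F(hh')=h'^{-1}F(h)$. It equals $(\cO(K_Q\times U'')\otimes X)^{K'}$, so it is exact in $X$.

For $\tau\in\cM(\fl_P,H_{Q'})$, put $\ind\tau=U(\fg)\otimes_{U(\fp)}(\tau\otimes k_{-\rho_P})$ and
\begin{equation}\label{eq:F}
\cF(\tau)=\Fun_{H'}(H,\ind\tau)=\big(\cO(K_Q\times U'')\otimes U(\bar\fu_P)\otimes\tau\big)^{K'}.
\end{equation}
The group $H$ acts on $\cF(\tau)$ by left translation, and $\fg$ acts by $(\xi F)(h)=(\Ad(h^{-1})\xi)F(h)$. This gives two actions of $\fh$.

\begin{definition}
The \textbf{twisted Verma functor} $V_{Q,P}$ sends $\tau$ to the $(\fg,H)$-module of coinvariants of $\cF(\tau)$ for the difference of the two actions of $\fh$.
\end{definition}

This is the averaging functor of \cite[Chapter 4]{YD}, without the determinant factor, applied to $\ind\tau$.

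The degree in $U(\bar\fu_P)$ gives filtrations $\cF_n$ of $\cF(\tau)$ and of its quotient $V_{Q,P}(\tau)$. For $F\in\cF_{n-1}$ and $\xi\in\fh$, the relation defined by $\xi$ and $F$ has leading term $h\mapsto(\Ad(h^{-1})\xi)F(h)$. We have $\fh\otimes\Fun_{H'}(H,X)=\Fun_{H'}(H,\fh\otimes X)$. By exactness, these leading terms therefore span the functions with values in $\fh\cdot\Sym^{n-1}(\fg/\fp)\otimes\tau$. We obtain a surjection
\begin{equation}\label{eq:symbol}
\cG_n(\tau):=\Fun_{H'}(H,\Sym^n\fv\otimes\tau)\twoheadrightarrow\gr_nV_{Q,P}(\tau).
\end{equation}

\subsection{Realization by distributions}

Let $\sigma\in\cM(\fl_P,K_P)$, $\tau=\cC_{Q'}(\sigma)$ and $E=(\sigma^\vee)^\infty$. By lemma~\ref{lem:auto}, $\tau$ is the space of $H_{Q'}$-finite vectors in $E'$. Let $\delta_P$ be the modulus character. The globalization $\cE$ of $I_P(\sigma^\vee)$ consists of the smooth maps $f:G_\RR\to E$ with $f(gp)=\delta_P(p)^{-1/2}p^{-1}f(g)$. We view these as sections over $Y_\RR=G_\RR/P_\RR$. Sending $\eta\in\tau$ to $f\mapsto\langle\eta,f(1)\rangle$ gives an equivariant map $\ind\tau\to\cE'$, whose image is supported at the base point.

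The $Q_\RR$-orbit of the base point is $O=H_\RR/H'_\RR$. Both groups here are unimodular, and we fix an invariant measure on $O$. Choose a $Q_\RR$-stable open set $\Omega\subset Y_\RR$ in which $O$ is closed. Let $\cD_n$ be the space of continuous functionals on sections compactly supported in $\Omega$ which kill the sections with zero $n$-jet along $O$. The union $\cD=\bigcup_n\cD_n$ does not depend on $\Omega$. Define
\begin{equation}\label{eq:iota}
\iota:\cF(\tau)\to\cD,\qquad \iota F=\int_{H_\RR/H'_\RR}h\cdot F(h)\,dh .
\end{equation}
This map commutes with $\fg$ and with $H_\RR$. The two actions of $\fh$ agree on $\cD$, so $\iota$ factors through $V_{Q,P}(\tau)$.

\begin{proposition}\label{prop:local}
The map $\iota$ identifies $V_{Q,P}(\tau)$ with the space $\cD^{\rm fin}$ of $H$-finite vectors in $\cD$. The maps \eqref{eq:symbol} are bijective.
\end{proposition}

\begin{proof}
Put $E_n=\Sym^n\fv^*\otimes E$. The $n$-th normal derivative maps the sections with zero $(n-1)$-jet along $O$ onto $C_c^\infty(O,E_n)$. A tubular neighbourhood gives a continuous right inverse. Hence $\cD_n/\cD_{n-1}$ embeds equivariantly in $C_c^\infty(O,E_n)'$.

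For a finite-dimensional $H$-module $D$, Bruhat's reciprocity \cite[Chapter 5]{War} gives
\[
\Hom_{H_\RR}\big(D,C_c^\infty(O,E_n)'\big)=\Hom_{H'_\RR}(D,E_n').
\]
The $H'$-finite vectors in $E_n'$ are $\Sym^n\fv\otimes\tau$. So the right side is $\Hom_H(D,\cG_n(\tau))$. Thus integration identifies $\cG_n(\tau)$ with the $H$-finite vectors in $C_c^\infty(O,E_n)'$. We get maps
\[
\cG_n(\tau)\twoheadrightarrow\gr_nV_{Q,P}(\tau)\xrightarrow{\ \iota\ }\gr_n\cD^{\rm fin}\hookrightarrow\cG_n(\tau).
\]
By \eqref{eq:iota} their composite is the identity, for the natural normalization of the normal derivative. So all three are bijective.
\end{proof}

In particular, $\sigma\mapsto V_{Q,P}(\cC_{Q'}\sigma)$ is exact.

\begin{remark}\label{rem:torus}
Let $y\in\fa$ centralize $\fl_Q$. Let it act on the right side of \eqref{eq:F} by its natural action on the three factors, minus the scalar $\rho_P(y)+\tr(y|\fu'')$. The substitution $h\mapsto aha^{-1}$ in \eqref{eq:iota}, with $a=\exp y$ real, shows that this induces the action of $y$ on $V_{Q,P}(\tau)$.

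The element $z$ has negative eigenvalues on $\fv$ and on the coordinates of $U''$. Hence the spaces $\cF_n[\gamma,b]$ and $V_{Q,P}(\tau)[\gamma,b]$ are finite-dimensional. The eigenvalues of $z$ on $V_{Q,P}(\tau)$ lie in finitely many sets $b-\ZZ_{\ge0}$.
\end{remark}

\subsection{Convergence}

Put $\sigma_s=\sigma\otimes\CC_{-2s\rho_P}$. This replaces $E$ by $E\otimes\delta_P^s$; call the resulting space of sections $\cE_s$. The right side of \eqref{eq:F} does not depend on $s$.

\begin{lemma}\label{lem:conv}
Fix $F\in\cF(\tau)$. For $\re s$ large, the integral \eqref{eq:iota} converges absolutely on all of $\cE_s$. It defines an $H$-finite element of $\cE_s'$, supported in $\overline O$.
\end{lemma}

\begin{proof}
Let $v$ be a unit vector in $\wedge^{\rm top}\fu_P\subset\wedge^\bullet\fg$, for a $K_\RR$-invariant norm. Then $\|gv\|=\delta_P(p)$ for $g\in K_\RR\,p$. As $E$ has moderate growth, for $\eta\in E'$ and $f\in\cE_s$ we have
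\[
|\langle\eta,f(g)\rangle|\le \|gv\|^{-\re s-1/2}\,\|g\|^r\,q(f).
\]
Here $q$ is a continuous seminorm, and $r$ does not depend on $s$.

The measure on $O$ comes from Haar measure on $K_{Q,\RR}\times U''_\RR$. At $(\kappa,u)$ the integrand is a finite sum of terms $a(\kappa,u)\langle\eta,(Xf)(\kappa u)\rangle$, with $X\in U(\fg)$ and $a$ polynomial in $u$. The stabilizer of $v$ in $U''$ is trivial, and unipotent orbits in affine varieties are closed. So $u\mapsto uv$ is a closed embedding whose image misses $0$. Hence $\|uv\|\ge\epsilon(1+|u|)^\epsilon$ for some $\epsilon>0$, and the integral converges for large $\re s$.

The integral is $H_\RR$-equivariant on the finite-dimensional span of the translates of $F$. So its value is $H$-finite.
\end{proof}

\section{The geometric lemma}\label{sec:geomlem}

In this section $P,Q\supset P_0$, and we describe the functor $\cC_Q\circ I_P$.

Put $\cW=W_Q\backslash W/W_P$ and $O_w=Q\dot wP/P$. These orbits are distinct, and their real points cover $Y_\RR$ \cite{BT}. We order $\cW$ by $v\le w$ if $O_v\subset\overline{O_w}$. For $P=Q=P_0$ this is the Bruhat order \cite{BT}. A subset $\Theta\subset\cW$ is \emph{closed} if it is stable under going down. For such $\Theta$, let $\mathcal I_\Theta\subset\cO(K/K_P)$ be the ideal of $\bigcup_{w\in\Theta}\overline{O_w}$, and set
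\[
F_\Theta=\{\phi\in\cC_QI_P(\sigma)\mid \phi(\mathcal I_\Theta^{\,n}\, I_P(\sigma^\vee))=0\text{ for some }n\}.
\]
Finally, put
\[
V_w(\sigma)=V_{Q,{}^wP}\big(\cC_{Q\cap{}^wL_P}({}^w\sigma)\big).
\]

\begin{theorem}\label{thm:geomlem}
The $F_\Theta$ are exact subfunctors of $\cC_QI_P$, with $F_{\Theta\cap\Theta'}=F_\Theta\cap F_{\Theta'}$ and $F_{\Theta\cup\Theta'}=F_\Theta+F_{\Theta'}$. If $w$ is maximal in $\Theta$, the functor $F_\Theta/F_{\Theta\setminus w}$ is isomorphic to $V_w$. Over $\CC$, the isomorphism is determined by the real form, $\dot w$, and an invariant measure on the real orbit.
\end{theorem}

\begin{proof}
\emph{Step 1: an upper bound.} By lemma~\ref{lem:auto}, $\cC_QI_P(\sigma)$ is the space of $H_Q$-finite vectors in $\cE'$. A continuous functional on $\cE$ has finite order, so it kills the sections which vanish to sufficiently high order on its support. Conversely, if $g^n\phi$ vanishes on $K$-finite vectors for some $g\in\cO(K/K_P)$, then it vanishes by density, and $\phi$ is supported in the zero set of $g$. Thus $F_\Theta$ consists of the functionals supported in $\bigcup_{w\in\Theta}O_{w,\RR}$. It is a submodule, and the formula for intersections follows.

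Let $w$ be maximal in $\Theta$, and let $\Omega$ be the complement of the real orbits indexed by $\Theta\setminus w$. Right translation by $\dot w$ identifies $I_P(\sigma)$ with $I_{{}^wP}({}^w\sigma)$ and moves $O_w$ to the orbit of the base point. Restriction to $\Omega$ and proposition~\ref{prop:local} give a functorial injection
\begin{equation}\label{eq:inj}
F_\Theta/F_{\Theta\setminus w}\hookrightarrow V_w(\sigma).
\end{equation}
These injections are compatible as $\Theta$ varies. Fix $\gamma$ and $b$, and put $m=\sum_w\dim V_w(\sigma)[\gamma,b]$. It suffices to prove
\begin{equation}\label{eq:lower}
\dim\cC_QI_P(\sigma)[\gamma,b]\ge m .
\end{equation}
Indeed, every pair $\Theta\setminus w\subset\Theta$ occurs in a maximal chain of closed subsets, so all the maps \eqref{eq:inj} are then bijective. The formula for unions follows by counting dimensions, and exactness follows from that of the $V_w$.

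\emph{Step 2: generic large twists.} By remark~\ref{rem:torus}, passing from $\sigma$ to $\sigma_s$ shifts the eigenvalues of $z$ on $V_w$ by $sd_w$, where $d_w=-2(w\rho_P)(z)$, and preserves the multiplicities. Let $D$ be the set of the numbers $d_w$, and put
\[
X_s=\sum_{d\in D}\cC_QI_P(\sigma_s)[\gamma,b+sd].
\]
Choose $l$ such that no $b+j$ with an integer $j\ge l$ is an eigenvalue of $z$ on any $V_w(\sigma)$. For $s$ outside a countable set, a number $b+sd+j$ with $d\in D$ and $j\in\ZZ$ can be an eigenvalue on $V_w(\sigma_s)$ only if $d=d_w$. For such $s$, step 1 gives $\fu_Q^{\,l}X_s=0$ and $\dim X_s\le m$. In particular $X_s$ is killed by $p_s(z)=\prod_{d\in D}(z-b-sd)^m$.

The space $V_w(\sigma_s)[\gamma,b+sd_w]$ is the image of a finite-dimensional subspace of \eqref{eq:F} which does not depend on $s$. For $\re s$ large, lemma~\ref{lem:conv} shows that it lies in the image of \eqref{eq:inj}. Hence $\dim X_s=m$ for uncountably many $s$.

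\emph{Step 3: semicontinuity.} The modules $I_P(\sigma_s^\vee)$ are the fibres of a $(\fg,K)$-module $\mathbf V$ over $\CC[s]$, equal to $I_P(\sigma^\vee)[s]$ as a $K$-module. Let $\mathbf Y$ be the $\gamma^*$-isotypic part of $\mathbf V/(\fu_Q^{\,l}\mathbf V+p_s(-z)\mathbf V)$. By step 2, uncountably many fibres of $\mathbf Y$ have dimension at least $m$. Since $\mathbf Y$ is countably generated over $\CC[s]$, its generic rank is at least $m$.

Localize at $B=\CC[s]_{(s)}$. We claim that $\mathbf Y_B$ is finitely generated over $B$. By Nakayama's lemma, applied to each $K$-type, the finitely many $K$-types which generate $I_P(\sigma^\vee)$ generate $\mathbf V_B$ over $U(\fg)\otimes B$. So $\cZ(\fg)$ acts through a finite $B$-algebra. As $\fg=\fq+\fk$, the module $\mathbf V_B/\fu_Q\mathbf V_B$ is finitely generated over $U(\fl_Q)\otimes B$. The Harish-Chandra homomorphism $\cZ(\fg)\to\cZ(\fl_Q)$ is finite, so $\cZ(\fl_Q)$ acts on this module through a finite $B$-algebra. By Harish-Chandra's theorem \cite[3.4.1]{W}, its $K_Q$-isotypic components are finite over $\cZ(\fl_Q)\otimes B$, hence over $B$. Finally, $\fu_Q^j\mathbf V_B/\fu_Q^{j+1}\mathbf V_B$ is a quotient of $\fu_Q^{\otimes j}\otimes(\mathbf V_B/\fu_Q\mathbf V_B)$. This proves the claim.

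It follows that the fibre of $\mathbf Y$ at $s=0$ has dimension at least $m$. Its dual embeds in $\cC_QI_P(\sigma)[\gamma,b]$, which proves \eqref{eq:lower}.
\end{proof}

\begin{remark}\label{rem:conj}
In the split case with $P=Q=P_0$, the $V_w$ are the twisted Verma functors of \cite[\S8.2]{YD}; see \eqref{eq:loc} below. Our normalization is that $M$ acts on the highest weight space through ${}^w\sigma$. Other normalizations of the equivariant structure on a cell differ from it by a quadratic character. The algebra $\Sym\fa$ acts on $\sigma$ by endomorphisms, so by functoriality the filtration and the isomorphisms are linear over the extended enveloping algebra. This is \cite[Conjecture 9.3.2]{YD}.
\end{remark}

\section{Deformation}\label{sec:deform}

From now on $P=Q=P_0$, and we drop the subscripts. Fix an irreducible $(\fl,M)$-module $\sigma=\delta\otimes\lambda$. In this section we construct the modules $\cN_c$ and the action of $C_\sigma$ on them.

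Extend the character by which $A\cap M$ acts on $\delta$ to an algebraic character $\chi$ of $A$. Then $\tilde\delta=\delta\otimes\chi$ is an algebraic $L$-module, and \eqref{eq:good} reads
\[
\Sigma_\sigma=\{\alpha\in\Sigma\mid(\lambda-\chi)(\alpha^\vee)\in2\ZZ\}.
\]
So $\Sigma_\sigma$ is a root system. Put $\Sigma_\sigma^+=\Sigma_\sigma\cap\Sigma^+$.

On any $\fg$-module which is the sum of its generalized $\fa$-weight spaces, let $\mu(y)$, for $y\in\fa$, act on the space of weight $\xi$ by $y-\xi(y)$. These operators commute with $\fg$ and with all homomorphisms.

\subsection{The deformed module}

Let $R$ be the completion of $\Sym\fa$ at the origin, $R_+$ its maximal ideal, and $\mathbb K$ its fraction field. Let $\sigma^{(n)}=\sigma\otimes R/R_+^n$, where $y\in\fa$ acts by $\lambda(y)+y$. Put
\[
\cJ=\cJ(\sigma)=\bigoplus_\xi\cJ^\xi,\qquad \cJ^\xi=\varprojlim_n\,\cC(I(\sigma^{(n)}))^\xi ,
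\]
where the superscript denotes a generalized weight space. By exactness, each $\cJ^\xi$ is a free $R$-module of finite rank, and $\cJ/R_+\cJ=\cC(I(\sigma))$. By theorem~\ref{thm:geomlem}, $\cJ$ has a Bruhat filtration with free subquotients $\gr_w\cJ$, which reduces to that of $\cC(I(\sigma))$.

Apply remark~\ref{rem:torus} to ${}^wP_0$, for which $\tr(\cdot|\fu'')=\rho-w\rho$. It shows that the weights of $\gr_w\cJ$ lie in $w\lambda-\rho-\ZZ_{\ge0}\Sigma^+$, and that $\mu(y)$ acts on $\gr_w\cJ$ as multiplication by $w^{-1}y\in R$. These characters of $\fa$ are distinct. Hence
\[
\cJ\otimes_R\mathbb K=\bigoplus_{w\in W}\cJ_w,\qquad F_\Theta\cJ=\cJ\cap\bigoplus_{w\in\Theta}\cJ_w ,
\]
where $\cJ_w\cong\gr_w\cJ\otimes\mathbb K$ is the corresponding eigenspace of $\mu$. Let $e_w$ be the projector onto $\cJ_w$. It is a polynomial over $\mathbb K$ in the operators $\mu(y)$.

\begin{lemma}\label{lem:idem}
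For $c\in W/W_\sigma$, the projector $e_c=\sum_{w\in c}e_w$ preserves $\cJ$.
\end{lemma}

\begin{proof}
As $\cJ$ is free and $R$ is normal, it suffices to check this after localizing at a prime $\mathfrak r$ of height one. Let $w\in c$ and $w'\notin c$. We shall find an $R$-linear operator $\psi$ on $\cJ$ which acts on every $\cJ_v$ by a scalar $\psi_v\in R$, with $\psi_w-\psi_{w'}\notin\mathfrak r$. Granting this, let $\varepsilon_w$ be the product over $w'\notin c$ of the operators $(\psi-\psi_{w'})/(\psi_w-\psi_{w'})$. It preserves $\cJ_{\mathfrak r}$, and $e_c=1-\prod_{w\in c}(1-\varepsilon_w)$.

Some $\mu(y)$ will do for $\psi$, unless $\mathfrak r$ contains the image of $w^{-1}-w'^{-1}:\fa\to\fa$. In that case the image is a line, so $w'=ws_\alpha$ with $\alpha\in\Sigma\setminus\Sigma_\sigma$.

The root $w\alpha$ belongs to a base. So there is $t\in A$ on which all roots take values $\pm1$, with $(w\alpha)(t)=-1$. Conjugation by $t$ commutes with $\theta$ and fixes $L$ pointwise. It preserves $K=K^\circ M$, the real form, and every Bruhat cell. Thus $f(g)\mapsto f(tgt^{-1})$ induces an $R$-linear automorphism $\vartheta$ of $\cJ$ which commutes with $\fa$ and preserves the filtration.

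We have $t\dot vt^{-1}=\dot vt_v$, where $t_v=v^{-1}(t)t^{-1}$, and
\[
t_{vs_\beta}=t_v\,\beta^\vee\big((v\beta)(t)\big)\qquad(\beta\in\Sigma).
\]
So all $t_v$ lie in $A\cap M$, and $t_{w'}=t_wm_\alpha$. Substituting in \eqref{eq:iota}, we see that $\vartheta$ acts on the weight $\xi$ part of $\gr_v\cJ$ by the sign $(\xi-v\lambda+\rho)(t)\,\delta(t_v)$.

Let $\psi$ act on $\cJ^\xi$ by $(\xi-w\lambda+\rho)(t)\,\vartheta$ if $\xi\in w\lambda-\rho+\ZZ\Sigma$, and by $0$ otherwise. Then $\psi_v=(v\lambda-w\lambda)(t)\,\delta(t_v)$ if $v\lambda-w\lambda\in\ZZ\Sigma$, and $\psi_v=0$ otherwise. Now $\psi_w=\pm1$, and $w'\lambda-w\lambda=-\lambda(\alpha^\vee)w\alpha$. If $\lambda(\alpha^\vee)\notin\ZZ$, then $\psi_{w'}=0$. Otherwise
\[
\psi_{w'}=(-1)^{\lambda(\alpha^\vee)}\delta(m_\alpha)\,\psi_w=-\psi_w ,
\]
since $\alpha\notin\Sigma_\sigma$. In both cases $\psi_w-\psi_{w'}$ is a unit.
\end{proof}

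\begin{definition}
We put $\cN_c=e_c\cJ/R_+e_c\cJ$.
\end{definition}

\subsection{The coinvariant algebra}\label{sec:coinv}

Put $\pi=\prod_{\alpha\in\Sigma_\sigma^+}\alpha^\vee\in R$ and $\mathbf Z=\Sym\fa\otimes_{(\Sym\fa)^{W_\sigma}}\Sym\fa$. We recall some standard facts about this ring, which is the equivariant cohomology of a flag variety \cite{KK}.
\begin{enumerate}[(i)]
\item The map $f\otimes g\mapsto(f\cdot u^{-1}g)_{u\in W_\sigma}$ embeds $\mathbf Z$ in the ring of $\Sym\fa$-valued functions on $W_\sigma$.
\item Killing the positive degree part of the first factor gives $C_\sigma$. This algebra has dimension $|W_\sigma|$. Its socle is its top component, which has degree $|\Sigma_\sigma^+|$ and is spanned by one element $\omega$.
\item For $u\in W_\sigma$ there are Schubert classes $\zeta_u^-,\zeta_u^+\in\mathbf Z$, supported on $\{u'\le u\}$ and $\{u'\ge u\}$ respectively. Their product equals $\pi$ at $u$ and $0$ elsewhere, and its image in $C_\sigma$ is a non-zero multiple of $\omega$.
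\end{enumerate}

Write $c=xW_\sigma$ with $x\Sigma_\sigma^+\subset\Sigma^+$. The map $u\mapsto xu$ preserves the Bruhat order. Indeed, for $\alpha\in\Sigma_\sigma^+$, the relation $u<us_\alpha$ means $u\alpha>0$, which implies $xu\alpha>0$.

Let $f\otimes g$ act on $e_c\cJ$ by $f\cdot\mu(xg)$. By (i), this is a well defined action of $\mathbf Z$, in which $\zeta$ acts as $\sum_u\zeta(u)e_{xu}$. Hence $C_\sigma$ acts on $\cN_c$. For $w=xu$, fact (iii) shows that $\pi e_w$ preserves $\cJ$ and induces a non-zero multiple of $\omega$ on $\cN_c$. The supports in (iii) give
\begin{equation}\label{eq:schubert}
\zeta_u^-\,\cN_c\subset F_{\le w}\cN_c,\qquad \zeta_u^+\,F_{<w}\cN_c=0 .
\end{equation}

\subsection{A non-vanishing property}

\begin{proposition}\label{prop:socle}
The element $\omega$ acts non-trivially on $\cN_c$.
\end{proposition}

\begin{proof}
Choose $w\in c$ with $w\Sigma_\sigma^+\subset-\Sigma^+$. We must show that $\pi e_w\cJ\not\subset R_+\cJ$.

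\emph{Step 1: reduction to the spherical case.} Let $\kappa$ be a large even power of the character $\det(\Ad|\fn)$ of $L$. Then $\tilde\delta^*\otimes\kappa=F^N$ for an irreducible $G$-module $F$. The module $\sigma'=\mathbf 1\otimes(\lambda-\chi+\kappa)$ embeds in $\sigma\otimes F^N$, and $\Sigma_{\sigma'}=\Sigma_\sigma$. Inducing, we get a map $\cJ(\sigma')\to\cJ(\sigma)\otimes F$ which is injective modulo $R_+$. It commutes with $R$ and $\mu$, hence with $\pi e_w$. So it suffices to treat $\sigma'$. We may thus assume that $\delta$ is trivial and that $\re\lambda(\alpha^\vee)>0$ for all $\alpha\in\Sigma^+$.

\emph{Step 2: intertwining operators.} Consider
\[
\mathcal A_w(\nu):I(\nu)\to I(w\nu),\qquad (\mathcal A_w(\nu)f)(g)=\int_{(N\cap{}^w\bar N)_\RR}f(gu\dot w)\,du .
\]
It continues meromorphically in $\nu$ on smooth vectors. It is a composite of operators induced from Levi subgroups of real rank one, one for each $\alpha\in\Sigma^+$ with $w\alpha<0$, at the parameter $s=\nu(\alpha^\vee)/2$ \cite{Sch}, \cite[\S10.1]{W}.

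The rank one operator is known explicitly \cite{JW}. Let $p$ and $q$ be the multiplicities of $\alpha$ and $2\alpha$, and put $r=p/2+q$, $r'=p/2+1$. The operator acts on functions on the sphere $S^{p+q}$. These decompose into spaces $\mathcal H_{a,b}$ of spherical harmonics of degree $a+b$, with $a,b\ge0$. If $q=0$, only $b\le a\le b+1$ occurs. If $q>0$, then $\dim\mathcal H_{a,b}$ is a polynomial of degree $p+q-2$. Up to a non-zero constant, the eigenvalue on $\mathcal H_{a,b}$ is
\[
2^{-s}\,\Gamma(s)\,\frac{\big(\frac{r-s}2\big)_a\big(\frac{r'-s}2\big)_b}{\Gamma\big(\frac{r+s}2+a\big)\,\Gamma\big(\frac{r'+s}2+b\big)},
\]
where $(\cdot)_a$ is the Pochhammer symbol.

Let $\re s<0$. After division by $\Gamma(s)$ the operator is holomorphic, and its kernel involves only those $\mathcal H_{a,b}$ for which $\min(a,b)$ is bounded. Gelfand--Kirillov dimension is the growth exponent of the $K$-types \cite{V}, so this kernel has dimension less than $p+q$. Parabolic induction adds the dimension of the unipotent radical. So the kernel of the induced operator has Gelfand--Kirillov dimension less than $\dim N$, which is that of a principal series. A composite of such operators is therefore non-zero.

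Now take $\nu=-\lambda-\eta$, with $\eta\in\fa^*$ near $0$. The factor $\Gamma(s)$ attached to $\alpha$ has a simple pole along $\eta(\alpha^\vee)=0$ if $\alpha\in\Sigma_\sigma^+$. Otherwise it is holomorphic and non-zero. By the choice of $w$, every $\alpha\in\Sigma_\sigma^+$ occurs. Hence $\pi(\eta)\mathcal A_w(-\lambda-\eta)$ is holomorphic on $K$-finite vectors, and non-zero at $\eta=0$.

\emph{Step 3: conclusion.} The functional
\[
\phi_\eta(f)=\pi(\eta)\,(\mathcal A_w(-\lambda-\eta)f)(1)
\]
is $MN$-invariant, has weight $w(\lambda+\eta)-\rho$, and is non-zero at $\eta=0$. Its Taylor series is thus an element $\hat\phi\in\cJ\cap\cJ_w$ which does not lie in $R_+\cJ$.

Let $\Omega$ be an open set in which the cell $O_{w,\RR}$ is closed. On sections compactly supported in $\Omega$, the integral defining $(\mathcal A_wf)(1)$ converges for all $\nu$, so it agrees with its continuation. Its Taylor series on these sections is the image $v_w\in\gr_w\cJ$ of the constant function under \eqref{eq:iota}. Some non-zero polynomial multiple of $\phi_\eta$ is a holomorphic family of continuous functionals, and $\gr_w\cJ$ is torsion-free. So the image of $\hat\phi$ in $\gr_w\cJ$ is $\pi v_w$.

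Lift $v_w$ to $\tilde v\in F_{\le w}\cJ$. Then $\pi e_w\tilde v$ and $\hat\phi$ both lie in $\cJ_w$ and have the same image in $\gr_w\cJ$. Hence $\pi e_w\tilde v=\hat\phi\notin R_+\cJ$.
\end{proof}

\section{The main statement}\label{sec:main}

In this section we deduce the structure of $\cC(I(\sigma))$. Let $\mathfrak t$ be a Cartan subalgebra of $\fl$, and let $\Lambda\in\mathfrak t^*$ represent the infinitesimal character of $\sigma$, hence that of $I(\sigma)$. We call $\sigma$ \emph{antidominant} if $\Lambda(\beta^\vee)\notin\ZZ_{>0}$ for every root $\beta$ of $\mathfrak t$ in $\fn$.

\begin{theorem}\label{thm:main}
Let $\sigma=\delta\otimes\lambda$ be an irreducible $(\fl,M)$-module.
\begin{enumerate}[(a)]
\item There is a canonical decomposition $\cC(I(\sigma))=\bigoplus_{c\in W/W_\sigma}\cN_c$, compatible with the Bruhat filtration. The $w$-th subquotient of $\cN_c$ is $V_w(\sigma)$ if $w\in c$, and zero otherwise.
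\item For $w\in c$, the map $y\mapsto\mu(wy)$ induces an injective homomorphism $C_\sigma\to\End(\cN_c)$.
\item If an endomorphism of $\cN_c$ preserves the filtration and acts by a scalar on each subquotient, these scalars are all equal. If $\Lambda$ is regular for $\fg$, every endomorphism is of this kind, and $\cN_c$ is indecomposable.
\item If $\dim\delta=1$ and $\sigma$ is antidominant, then $\cN_c$ has a unique simple quotient and $\End(\cN_c)=C_\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) This follows from lemma~\ref{lem:idem}, since $e_c$ preserves the filtration and acts on $\gr_w\cJ$ by $1$ or $0$ according as $w\in c$ or not.

(b) The action was constructed in section~\ref{sec:coinv} using $x\in c$. Replacing $x$ by $w$ composes it with an automorphism of $C_\sigma$. Every non-zero ideal of $C_\sigma$ contains $\omega$, so proposition~\ref{prop:socle} gives injectivity.

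(c) Let $e$ be such an endomorphism, acting by $a_w$ on the $w$-th subquotient, where $w=xu$. Then $e-a_w$ maps $F_{\le w}$ into $F_{<w}$, and it commutes with $C_\sigma$. By \eqref{eq:schubert},
\[
(e-a_w)\,\zeta_u^+\zeta_u^-=\zeta_u^+(e-a_w)\,\zeta_u^-=0\quad\text{on }\cN_c .
\]
So $e\omega=a_w\omega$ for all $w\in c$. As $\omega\ne0$ on $\cN_c$, the $a_w$ are equal.

For the second assertion we localize. Let $X$ be the flag variety and $\varpi:X\to G/P_0$ the projection. By the Borel--Weil theorem, $\ind({}^w\sigma)$ is the module of sections of the direct image of a line bundle on the fibre $\varpi^{-1}(\dot wP_0)$. This is a module over a sheaf $D_\Lambda$ of twisted differential operators which does not depend on $w$. Averaging over $H/H'\cong O_w$ turns it into the direct image $\cV_w$ of an irreducible connection on $\varpi^{-1}(O_w)$. Neither sheaf has higher cohomology, by Borel--Weil along the fibres and because $O_w$ is affine. Computing the averaging by the relative de Rham complex gives the standard comparison (cf.\ \cite{HMSW}) of $\fg$-modules
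\begin{equation}\label{eq:loc}
V_w(\sigma)\cong R\Gamma(X,\cV_w).
\end{equation}
For regular $\Lambda$, the functor $R\Gamma$ is fully faithful on the derived category of $D_\Lambda$-modules \cite{BB}. By adjunction, $\Hom(\cV_v,\cV_w)$ is zero unless $w\le v$, and is $\CC$ for $v=w$. The same therefore holds for the modules $V_w(\sigma)$. So every endomorphism of $\cN_c$ preserves the filtration and acts by scalars on the subquotients. By the first assertion it is a scalar plus a nilpotent, and $\cN_c$ is indecomposable.

(d) We first show that $V_w=V_w(\sigma)$ is a dual generalized Verma module. Evaluation at $1$ embeds the $\fn$-invariants of $\gr_nV_w=\cG_n$ in $\Sym^n\fv\otimes{}^w\sigma\otimes\CC_{-\rho}$. Since ${}^{w^{-1}}\fv\subset\bar\fn$, a non-zero $\fn$-invariant vector of order $n$ in $V_w$ forces $\Lambda-\beta$ to be conjugate to $\Lambda$ under the Weyl group of $\fg$, for some sum $\beta$ of $n$ roots of $\fn$. Choose positive roots for $\fl$ so that $\Lambda$ is antidominant for $\fg$. A conjugate of $\Lambda$ which is congruent to it modulo the root lattice exceeds it by a sum of positive roots. Hence $n=0$, and $V_w^{\fn}$ is the highest weight space. So $V_w$ embeds in the dual generalized Verma module with the same highest weight. Their $\fa$-characters agree by proposition~\ref{prop:local}, so they are equal.

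Let $\mathbb D$ be the skew field of fractions of $U(\bar\fn)$, and consider the exact functor $\mathbb V=\mathbb D\otimes_{U(\bar\fn)}(\cdot)$. Call $\dim_{\mathbb D}\mathbb V$ the rank. As $\dim\delta=1$, our generalized Verma modules are free of rank one over $U(\bar\fn)$, so their non-zero submodules have rank one. Duality preserves composition factors, so every non-zero quotient of $V_w$ has rank one. Thus $\cN_c$ has rank $|W_\sigma|$, and each of its non-zero quotients has positive rank.

Apply this to the quotient $\omega\cN_c$. We find $v\in\mathbb V(\cN_c)$ with $\omega v\ne0$. Every non-zero left ideal of $\mathbb D\otimes C_\sigma$ contains $\omega$, so $v$ has zero annihilator. Comparing dimensions gives $\mathbb V(\cN_c)\cong\mathbb D\otimes C_\sigma$. Hence $\cN_c/\mu(\fa)\cN_c$ has rank one. The operators $\mu(y)$ vanish on simple modules, so the largest semisimple quotient of $\cN_c$ has rank at most one. It is therefore a simple module $L_0$, of rank one. By left exactness of $\Hom$,
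\[
\dim\End(\cN_c)\le[\cN_c:L_0]\le|W_\sigma|=\dim C_\sigma ,
\]
and (b) finishes the proof.
\end{proof}

\begin{corollary}\label{cor:split}
The following are equivalent: the Bruhat filtration of $\cC(I(\sigma))$ splits; $\fa$ acts semisimply on $\cC(I(\sigma))$; $\Sigma_\sigma=\emptyset$. The largest Jordan block of a generic $y\in\fa$ has size $|\Sigma_\sigma^+|+1$.
\end{corollary}

\begin{proof}
The algebra $\fa$ acts semisimply on each $V_w(\sigma)$, so the first condition implies the second. The second implies the third by (b), and the third implies the first by (a). The top degree of $C_\sigma$ is $d=|\Sigma_\sigma^+|$, and $d$-th powers of linear elements span $\Sym^d\fa$. So for generic $y$ we have $\mu(y)^d\neq0=\mu(y)^{d+1}$.
\end{proof}

\begin{corollary}\label{cor:geom}
In the split setting of \cite{YD}, let the twist $\lambda$ be arbitrary and let $E$ be irreducible. Define $\sigma$ by $Pr^\lambda(E)=I(\sigma)$, through the inducing data. The costandard-filtered $D_\lambda$-module of \cite[Theorem 8.3.1]{YD} is a direct sum of $|W/W_\sigma|$ indecomposable objects, whose costandard factors are indexed by the cosets of $W_\sigma$. Each summand has a unique simple quotient and endomorphism algebra $C_\sigma$.
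\end{corollary}

\begin{proof}
The geometric Casselman--Jacquet functor commutes with twisting by $G$-equivariant line bundles, because its left adjoint does. Such a twist does not change $\Sigma_\sigma$. So we may assume that $\lambda$ is regular antidominant. Then $\Gamma$ is an equivalence, and by \cite[Lemma 7.1.2]{YD} it carries our object to $\cC(I(\sigma))$, up to a one-dimensional factor. Now apply (a) and (d).
\end{proof}

\begin{remark}\label{rem:sharp}
Indecomposability does not hold for all $\sigma$. Nam, Segal and Silberman \cite{NSS} construct principal series, in rank at least two, with a direct summand induced from a character of a non-minimal parabolic subgroup. Applying $\cC$ gives a non-zero summand of Gelfand--Kirillov dimension less than $\dim N$. Every $\cN_c$ has dimension $\dim N$, so by the Krull--Schmidt theorem some $\cN_c$ decomposes. Parts (a) and (b), the first assertion of (c), and corollary~\ref{cor:split} need no hypothesis on $\sigma$.
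\end{remark}

\section{Some questions}

Theorem~\ref{thm:main} does not answer the following.

\begin{question}
What are the indecomposable summands of $\cN_c$ at a singular infinitesimal character, outside the case (d)?
\end{question}

\begin{question}
For $\dim\delta>1$ and regular infinitesimal character, when is the local algebra $\End(\cN_c)$ equal to $C_\sigma$?
\end{question}

\appendix
\section{Change of the ground field}\label{app:field}

In this appendix we deduce theorems~\ref{thm:geomlem} and~\ref{thm:main} over an arbitrary $k$.

The group data, together with any finite diagram of Harish-Chandra modules, are defined over a countable algebraically closed subfield $k_0\subset k$. Such a field embeds in $\CC$. The functors $I_P$, $\cC_Q$, $F_\Theta$ and $V_w$ commute with extension of scalars; for $\cC_Q$ and $F_\Theta$, one checks this on the finite-dimensional spaces $X[\gamma,b]$. The same holds for the finite-dimensional $\Hom$-spaces between their values. So over $k$ the $F_\Theta$ are exact subfunctors satisfying the two lattice identities, and $V_w$ is exact. It remains to find an isomorphism between the functors $\Phi_1=F_{\le w}/F_{<w}$ and $\Phi_2=V_w$.

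We may work with one maximal ideal $\mathfrak z\subset\cZ(\fl_P)$ at a time, and assume that it is defined over $k_0$. There are finitely many simple modules killed by $\mathfrak z$. Choose a finite-dimensional $K_P$-module $\gamma$ which shares a $K_P$-type with each of them. Then
\[
\Pi_n=\big(U(\fl_P)/\mathfrak z^nU(\fl_P)\big)\otimes_{U(\fk_P)}\gamma
\]
is a projective generator of the category of modules killed by $\mathfrak z^n$, and it remains so after extension of scalars. The morphisms $\Phi_1\to\Phi_2$ on this category form the space $T_n$ of $\End(\Pi_n)$-linear homomorphisms $\Phi_1(\Pi_n)\to\Phi_2(\Pi_n)$. This space is finite-dimensional and commutes with extension of scalars.

The images of $T_n\to T_1$ stabilize to a subspace $T$, and every element of $T$ lifts to $\varprojlim T_n$. Over $\CC$, some element of $T$ is invertible on $\Pi_1$. This is a Zariski open condition, so the same is true over $k_0$, and over $k$. A lift of such an element is a morphism $\Phi_1\to\Phi_2$ which is invertible on all modules killed by $\mathfrak z$. Both functors are exact, so it is an isomorphism. This proves theorem~\ref{thm:geomlem}.

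Given this, $\cJ$, $\mu$ and the projectors $e_w$ are defined over any $k_0$ over which $\sigma$ is defined. Each assertion of lemma~\ref{lem:idem} and theorem~\ref{thm:main} is unaffected by an extension of algebraically closed fields. So these results hold over $k$ as well.

\begin{thebibliography}{HMSW}\small

\bibitem[A1]{A1} N.~Abe, \emph{Jacquet modules of principal series generated by the trivial $K$-type}, Publ. RIMS 44 (2008), 1169--1197.

\bibitem[A2]{A2} N.~Abe, \emph{Generalized Jacquet modules of parabolically induced representations}, Publ. RIMS 48 (2012), 419--473.

\bibitem[BB]{BB} A.~Beilinson, J.~Bernstein, \emph{A generalization of Casselman's submodule theorem}, Progr. Math. 40 (1983), 35--52.

\bibitem[BT]{BT} A.~Borel, J.~Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES 27 (1965); \emph{Compl\'ements}, ibid. 41 (1972).

\bibitem[BZ]{BZ} I.~N.~Bernstein, A.~V.~Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. ENS 10 (1977).

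\bibitem[Ca]{Ca} W.~Casselman, \emph{Canonical extensions of Harish-Chandra modules to representations of $G$}, Canad. J. Math. 41 (1989).

\bibitem[CGY]{CGY} T.-H.~Chen, D.~Gaitsgory, A.~Yom Din, \emph{On the Casselman--Jacquet functor}, arXiv:1708.04046.

\bibitem[CHM]{CHM} W.~Casselman, H.~Hecht, D.~Mili\v ci\'c, \emph{Bruhat filtrations and Whittaker vectors for real groups}, Proc. Sympos. Pure Math. 68 (2000).

\bibitem[Co]{Co} D.~H.~Collingwood, \emph{Representations of rank one Lie groups}, Pitman, 1985.

\bibitem[CWYZ]{CWYZ} K.~Y.~Chan, K.~Wu, J.~Yu, H.~Zhang, \emph{Stability of the smooth Casselman--Jacquet functor}, arXiv:2606.06243.

\bibitem[F]{F} P.~Fiebig, \emph{Sheaves on moment graphs and a category of Verma flags}, Adv. Math. 217 (2008).

\bibitem[HMSW]{HMSW} H.~Hecht, D.~Mili\v ci\'c, W.~Schmid, J.~Wolf, \emph{Localization and standard modules for real semisimple Lie groups I}, Invent. Math. 90 (1987).

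\bibitem[HS]{HS} H.~Hecht, W.~Schmid, \emph{Characters, asymptotics and $\fn$-homology of Harish-Chandra modules}, Acta Math. 151 (1983).

\bibitem[JW]{JW} K.~D.~Johnson, N.~R.~Wallach, \emph{Composition series and intertwining operators for the spherical principal series I}, Trans. AMS 229 (1977); K.~D.~Johnson, part II, ibid. 215 (1976).

\bibitem[KK]{KK} B.~Kostant, S.~Kumar, \emph{The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$}, Adv. Math. 62 (1986).

\bibitem[NSS]{NSS} T.~Nam, A.~Segal, L.~Silberman, \emph{Singularities of intertwining operators and decompositions of principal series representations}, J. Lie Theory 30 (2020), 939--964.

\bibitem[Sch]{Sch} G.~Schiffmann, \emph{Int\'egrales d'entrelacement et fonctions de Whittaker}, Bull. SMF 99 (1971).

\bibitem[So]{So} W.~Soergel, \emph{Kategorie $\cO$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. AMS 3 (1990).

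\bibitem[V]{V} D.~A.~Vogan, \emph{Gelfand--Kirillov dimension for Harish-Chandra modules}, Invent. Math. 48 (1978).

\bibitem[W]{W} N.~R.~Wallach, \emph{Real reductive groups I, II}, Academic Press, 1988 and 1992.

\bibitem[War]{War} G.~Warner, \emph{Harmonic analysis on semi-simple Lie groups I}, Springer, 1972.

\bibitem[X]{X} J.~Xiao, \emph{Equivariant extension of $I_N$-finite tempered distributions on real flag varieties}, arXiv:2611.27202.

\bibitem[XY]{XY} J.~Xiao, J.~Yu, \emph{A proof of Casselman's comparison conjecture}, arXiv:2611.25367.

\bibitem[YD]{YD} A.~Yom Din, \emph{On properties of the Casselman--Jacquet functor}, PhD thesis, Tel Aviv University, arXiv:1609.02523.

\bibitem[YD2]{YD2} A.~Yom Din, \emph{Second adjointness for tempered admissible representations of a real group}, arXiv:1903.00582.

\end{thebibliography}

\end{document}
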